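\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\title[Large Deviations and optimal regularity of the drift]{Large Deviations for stochastic equations in Hilbert spaces: the optimal regularity of the drift}
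\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular the drift of a parabolic stochastic equation in a Hilbert space has to be for the Freidlin--Wentzell theorem to hold. For a drift of linear growth from $D((-A)^\alpha)$ to $D((-A)^{-\beta})$, $0\le\beta<1-\alpha$, a modulus of continuity $o(r^{\beta/(1-\alpha)})$ suffices, on every time interval. For $\beta=0$ this is mere continuity. The noise may be multiplicative, no uniqueness is needed, and linear growth can be replaced by a necessary and sufficient condition. If consecutive eigenvalues of $A$ have bounded ratios, the modulus is optimal: with $O$ in place of $o$, there is a pathwise well-posed equation with additive noise which satisfies no Large Deviation Principle at the Freidlin--Wentzell scale.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Large Deviations, as $\eps\to0$, of the solutions of
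\begin{equation}\label{eq:SDE}
dX^\eps_t=\big(AX^\eps_t+B(X^\eps_t)\big)dt+\eps\,G(X^\eps_t)\,dW_t,\qquad t\in[0,T],\qquad X^\eps_0=x_0 .
\end{equation}
Here $W$ is a cylindrical Wiener process on a real Hilbert space $H$ with orthonormal basis $(e_n)_{n\ge0}$, and $A$ is self-adjoint, with $Ae_n=-\lambda_ne_n$ and $0<\lambda_0\le\lambda_1\le\dots$. For $s\in\R$ let $H_s=D((-A)^s)$ be the space of series $x=\sum_n\langle x,e_n\rangle e_n$ such that $\|x\|_s^2\coloneqq\sum_n\lambda_n^{2s}\langle x,e_n\rangle^2<\infty$. We fix $\alpha\in\R$ and assume throughout:
\begin{itemize}
\item \textbf{(A)}: $\sum_n\lambda_n^{2\alpha-1}<\infty$.
\end{itemize}
This is exactly the condition for the stochastic convolution to take values in $H_\alpha$. It forces $\alpha<1/2$ and $\lambda_n\to\infty$. We also fix $\beta\in[0,1-\alpha)$ and set
\[
V\coloneqq H_\alpha,\qquad \X\coloneqq C([0,T],V),\qquad \theta_*\coloneqq\frac{\beta}{1-\alpha}\in[0,1).
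\]
The assumptions on the coefficients are:
\begin{itemize}
\item \textbf{(B)}: $B=B_0+B_1$, where $B_0\in C(V,H)$ and $B_1:V\to H_{-\beta}$ satisfies $\liminf_{r\downarrow0}r^{-\theta_*}\omega_K(r)=0$ for every compact $K\subseteq V$, with
\[
\omega_K(r)\coloneqq\sup\big\{\|B_1(x)-B_1(y)\|_{-\beta}: x\in K,\ y\in V,\ \|x-y\|_V\le r\big\};
\]
\item \textbf{(G)}: for $x\in V$, $G(x)$ is a bounded invertible operator on $H$, and $x\mapsto G(x)^*h$ and $x\mapsto G(x)^{-1}h$ belong to $C(V,H)$ for every $h\in H$.
\end{itemize}
Assumption (B) implies $B\in C(V,H_{-\beta})$, and for $\beta=0$ it says nothing more. It holds whenever $B_1$ is locally H\"older continuous of some order $\theta>\theta_*$.

A \emph{solution} of \eqref{eq:SDE} is an adapted process with paths in $\X$, defined on some stochastic basis carrying $W$, such that
\[
X^\eps_t=e^{tA}x_0+\int_0^te^{(t-s)A}B(X^\eps_s)\,ds+\eps\int_0^te^{(t-s)A}G(X^\eps_s)\,dW_s
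\]
holds coordinate by coordinate. The basis may depend on $\eps$, but we always write $\PP$ and $W$. For $\varphi\in\X$ and $t\in[0,T]$ we put
\begin{equation}\label{eq:action}
S_t(\varphi)\coloneqq\frac12\int_0^t\big\|G(\varphi_s)^{-1}\big(\dot\varphi_s-A\varphi_s-B(\varphi_s)\big)\big\|_H^2\,ds .
\end{equation}
Precisely, $S_t(\varphi)=\frac12\int_0^t\|u_s\|_H^2ds$ if there is $u\in L^2([0,t],H)$, necessarily unique, with
\begin{equation}\label{eq:skeleton}
\varphi_s=e^{sA}x_0+\int_0^se^{(s-r)A}\big(B(\varphi_r)+G(\varphi_r)u_r\big)dr,\qquad s\in[0,t],
\end{equation}
and $S_t(\varphi)=+\infty$ otherwise. We can now state the first theorem.

\begin{thm}\label{thm:LDP}
Assume (A), (B), (G). Let $T>0$ and $x_0\in V$, and for each $\eps>0$ let $X^\eps$ be any solution of \eqref{eq:SDE}. The following are equivalent:
\begin{enumerate}
\item[(a)] for every $M\in[0,\infty)$ the set $\mathcal R_M\coloneqq\{\varphi_t: t\in[0,T],\ \varphi\in\X,\ S_t(\varphi)\le M\}$ is relatively compact in $V$;
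\item[(b)] the laws of $X^\eps$ satisfy a Large Deviation Principle (LDP) on $\X$ with rate $\eps^2$ and action functional $S_T$;
\item[(c)] they satisfy a LDP on $\X$ with rate $\eps^2$ and some action functional.
\end{enumerate}
If $B:V\to H_{-\beta}$ has at most linear growth and $G$ is bounded, then solutions exist and (a)--(c) hold, for all $T>0$ and $x_0\in V$.
\end{thm}

Our starting point is the work of Pappalettera \cite{Pa}, whose setting is the following special case.

\begin{cor}\label{cor:cont}
Let $(-A)^{-1+\delta}$ be trace class for some $\delta\in[0,1)$, let $G=\Id$, and let $B\in C(H,H)$ have at most linear growth. Then for every $T>0$, $\alpha\in[0,\delta/2]$ and $x_0\in H_\alpha$, the LDP holds on $C([0,T],H_\alpha)$ with rate $\eps^2$ and action functional $S_T$.
\end{cor}

In \cite[Theorem 1.1]{Pa} this is obtained for $0<\alpha<\delta/2$, for $x_0\in H_{\delta/2}$, and for small $T$ unless $B$ is bounded. In view of Corollary \ref{cor:cont}, it is natural to ask whether continuity of $B:V\to H_{-\beta}$ is enough also when $\beta>0$. Our second theorem shows that it is not, and that (B) is the exact requirement.

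\begin{thm}\label{thm:sharp}
Assume (A) and, if $\beta>0$, that $\sup_n\lambda_{n+1}/\lambda_n<\infty$. Let $G=\Id$ and $x_0=0$. For every $c_0>0$ there is a Borel map $B:V\to H_{-\beta}$ with $B(0)=0$ and
\begin{equation}\label{eq:critical}
\|B(x)-B(y)\|_{-\beta}\le c_0\min\big\{1,\|x-y\|_V^{\theta_*}\big\},\qquad x\ne y,
\end{equation}
such that, for every $T>0$:
\begin{enumerate}
\item[(i)] for each $\eps>0$, equation \eqref{eq:SDE} has a solution and pathwise uniqueness holds;
\item[(ii)] the laws of $X^\eps$ satisfy no LDP on $\X$ with rate $\eps^2$, whatever the action functional.
\end{enumerate}
Consequently, given a nondecreasing $\omega:(0,\infty)\to(0,\infty)$, a LDP with rate $\eps^2$ holds for all bounded Borel drifts with $\|B(x)-B(y)\|_{-\beta}\le\omega(\|x-y\|_V)$, $x\neq y$, if and only if
\[
\liminf_{r\downarrow0}\ r^{-\beta/(1-\alpha)}\,\omega(r)=0 .
\]
\end{thm}

The spectral condition holds whenever $\lambda_n\asymp n^p$ for some $p>0$. It cannot be dropped, see Remark \ref{rmk:gaps}.

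In finite dimension, the theorem of Freidlin and Wentzell \cite{FW} with nondegenerate noise is known to extend to continuous drifts, see \cite{DE,He}. In infinite dimension, most results rely on uniqueness for the controlled equation \eqref{eq:skeleton}, see for instance \cite{BDM,CR}. This includes the recent abstract results of Theewis \cite{Th} and of Theewis and Veraar \cite{TV}. They cover quasilinear equations and gradient noise, which we do not, but require locally Lipschitz coefficients. Condition (a) is the analogue of their hypotheses of a priori bounds, or global solvability, for the controlled equation. Well-posedness of equations whose drift is H\"older continuous and does not take values in the space $H$ of the noise has been studied by Priola \cite{Pr}, Bertacco, Orrieri and Scarpa \cite{BOS}, Addona, Bignamini, Orrieri and Scarpa \cite{ABOS}, and Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. We are not aware of a LDP for this class. The method of \cite{Pa} does not apply to it, since such a drift cannot in general be removed by Girsanov's theorem.

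We prove the lower bound with a feedback control. At distance $r$ from the target path, the control cancels the variation of the drift in the modes $\lambda_n\le r^{-1/(1-\alpha)}$, and dissipation takes care of the others. Controlling only the low modes, in the spirit of Foias and Prodi, is a standard device in the ergodic theory of SPDEs, see \cite{BKS}. Feedback stopped at a small distance was used for H\"older coefficients by Kulik and Scheutzow \cite{KS} and by Han \cite{Han}. The upper bound uses the classical method of exponential martingales, as in \cite{DG,Ma}.

The drift in Theorem \ref{thm:sharp} is a chain of modes, each of which switches on the next slower one. Some links of the chain measure the intensity of the noise. Along one sequence of values of $\eps$ they feed the chain, and along another they cut it, so that the cost of staying near the origin oscillates. The idea of building a circuit out of modes at geometrically spaced frequencies appears, for a different purpose, in the work of Tao \cite{Tao}.

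Section \ref{sec:LD} fixes the terminology and Section \ref{sec:prelim} contains the estimates on convolutions. In Section \ref{sec:split} we decompose the drift. Theorems \ref{thm:LDP} and \ref{thm:sharp} are proved in Sections \ref{sec:main} and \ref{sec:sharp}, and Section \ref{sec:appl} gives examples.

\section{Large Deviations}\label{sec:LD}

We use the terminology of \cite{Pa}, and refer to \cite{DZ} for the general theory.

\begin{definition}
An \emph{action functional} is a map $I:\X\to[0,\infty]$ with compact sublevels. The laws of $X^\eps$ satisfy a LDP with rate $\eps^2$ and action functional $I$ if, for all open $O\subseteq\X$ and all closed $F\subseteq\X$,
\begin{align}
\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in O)&\ge-\inf_OI,\label{eq:lower}\\
\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in F)&\le-\inf_FI.\label{eq:upper}
\end{align}
\end{definition}

We shall disprove a LDP by means of the following observation.

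\begin{lem}\label{lem:noLDP}
Suppose that for some $\rho>0$ and some sequences $\eps_m,\bar\eps_m\to0$,
\[
\limsup_m\eps_m^2\log\PP\big(\|X^{\eps_m}\|_\X<\rho\big)<\liminf_m\bar\eps_m^{\,2}\log\PP\big(\|X^{\bar\eps_m}\|_\X\le\rho/2\big).
\]
Then no function $I:\X\to[0,\infty]$ satisfies both \eqref{eq:lower} and \eqref{eq:upper}.
\end{lem}

\begin{proof}
Let $O$ be the open ball of radius $\rho$ and $F\subseteq O$ the closed ball of radius $\rho/2$. The left-hand side would be at least $-\inf_OI$, and the right-hand side at most $-\inf_FI\le-\inf_OI$.
\end{proof}

\section{Notation and preliminaries}\label{sec:prelim}

We set $\kappa\coloneqq1-\alpha-\beta>0$ and denote by $\pi_\Lambda$ the projection onto the span of $\{e_n:\lambda_n\le\Lambda\}$.

Under (B) and (G), for every compact $K\subseteq V$ there are $r_K,C_K>0$ such that
\begin{equation}\label{eq:locbd}
\|B(x)\|_{-\beta}+\|G(x)\|_{L(H)}+\|G(x)^{-1}\|_{L(H)}\le C_K\qquad\text{if }\dist(x,K)\le r_K .
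\end{equation}
Otherwise the left-hand side would be unbounded along a convergent sequence, which is excluded by continuity and the Banach--Steinhaus theorem.

\subsection{Deterministic convolution}
Write $(\I f)_t\coloneqq\int_0^te^{(t-s)A}f_s\,ds$.

\begin{lem}\label{lem:conv}
There is $C_\kappa<\infty$ such that, for all $\Lambda>0$,
\begin{align}
\|(\Id-\pi_\Lambda)\I f\|_\X&\le C_\kappa\Lambda^{-\kappa}\|f\|_{L^\infty([0,T],H_{-\beta})},\label{eq:high}\\
\|(\Id-\pi_\Lambda)\I f\|_\X&\le\Lambda^{\alpha-1/2}\|f\|_{L^2([0,T],H)}.\notag
\end{align}
The operator $\I$ is compact from $L^\infty([0,T],H_{-\beta})$ to $\X$ and from $L^2([0,T],H)$ to $\X$.
\end{lem}

\begin{proof}
The norm of $(\Id-\pi_\Lambda)e^{sA}$ from $H_{-\beta}$ to $V$ is at most
\[
k_\Lambda(s)\coloneqq\sup_{\lambda\ge\Lambda}\lambda^{1-\kappa}e^{-\lambda s}=\Lambda^{1-\kappa}k_1(\Lambda s).
\]
Since $k_1(s)\le C(1+s^{\kappa-1})e^{-s/2}$, we get \eqref{eq:high} with $C_\kappa=\int_0^\infty k_1$. The second bound follows from $\langle(\I f)_t,e_n\rangle^2\le\lambda_n^{-1}\int_0^T\langle f_s,e_n\rangle^2ds$. In both cases $\I$ is thus the limit in operator norm of $\pi_\Lambda\I$, which is compact by the Arzel\`a--Ascoli theorem.
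\end{proof}

\subsection{Stochastic convolution}
For a bounded process $\Phi$ with values in $L(H)$, progressively measurable in the strong operator topology, write $Z^\Phi_t\coloneqq\int_0^te^{(t-s)A}\Phi_s\,dW_s$. The next lemma gives continuity and exponential tightness in $V$ under (A) alone. For $\Phi=\Id$, continuity goes back to \cite{IMMTZ}.

\begin{lem}\label{lem:stoch}
There is a compact set $\K\subseteq\X$, depending only on $A,\alpha,T$, such that whenever $\|\Phi\|_{L(H)}\le1$,
\[
\PP(Z^\Phi\notin s\K)\le4e^{-s^2},\qquad s\ge1 .
\]
In particular $Z^\Phi\in\X$ almost surely.
\end{lem}

\begin{proof}
For $j\ge0$ let $\nu_j=2^j\lambda_0$, let $P_j$ be the projection onto the modes with $\nu_j\le\lambda_n<2\nu_j$, and let $N_j$ be its rank. Put $z=P_jZ^\Phi$ and $f=\exp(\nu_j\|z\|_H^2/2)$. By It\^o's formula, the drift of $f$ is at most
\[
f\Big(-\nu_j^2\|z\|_H^2+\frac{\nu_jN_j}2+\frac{\nu_j^2}2\|z\|_H^2\Big)=\frac{\nu_j}2f\,\big(N_j-\nu_j\|z\|_H^2\big)\le\nu_je^{N_j/2}.
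\]
So $f_t+\nu_je^{N_j/2}(T-t)$ is a nonnegative supermartingale, and
\[
\PP\Big(\sup_t\nu_j\|z_t\|_H^2>a\Big)\le(1+T\nu_j)\,e^{(N_j-a)/2}.
\]
Let $a_j=N_j+2\log(1+T\nu_j)+2(j+1)$. For $a=s^2a_j$ and $s\ge1$, the right-hand side is at most $e^{-(j+1)s^2}$, and these numbers sum to at most $2e^{-s^2}$.

Next, $\langle Z^\Phi_t,e_n\rangle=M^n_t-\lambda_n\int_0^te^{-\lambda_n(t-r)}M^n_r\,dr$, where $M^n=\int_0^\cdot\langle\Phi^*e_n,dW\rangle$ is a Brownian motion run with a $1$-Lipschitz clock. We apply Fernique's theorem to the $C^{1/3}$ norm of Brownian motion. It gives constants $l_n$, independent of $\Phi$, such that
\[
\PP\big(\|\langle Z^\Phi,e_n\rangle\|_{C^{1/3}([0,T])}>sl_n\big)\le2^{-n}e^{-s^2},\qquad s\ge1 .
\]
The claimed bound therefore holds for
\[
\K=\Big\{z:\ \sup_t\nu_j\|P_jz_t\|_H^2\le a_j\text{ for all }j,\ \ \|\langle z,e_n\rangle\|_{C^{1/3}}\le l_n\text{ for all }n\Big\}.
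\]
For $z\in\K$ we have $\|P_jz_t\|_V^2\le2\nu_j^{2\alpha-1}a_j$, which is summable in $j$ by (A) and $\alpha<1/2$. Hence $\sum_jP_jz$ converges in $\X$ uniformly on $\K$, and $\K$ is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Drifts with linear growth}
The following proposition contains the last assertion of Theorem \ref{thm:LDP}. It does not use the modulus in (B), and its existence part is the usual compactness argument, cf.\ \cite[Chapter 8]{DPZ}.

\begin{prop}\label{prop:growth}
Assume (A) and (G), with $G$ bounded. Let $B\in C(V,H_{-\beta})$ satisfy $\|B(x)\|_{-\beta}\le a+b\|x\|_V$. Then, for all $T>0$ and $x_0\in V$, the sets $\mathcal R_M$ are relatively compact and \eqref{eq:SDE} has a solution for every $\eps>0$.
\end{prop}

\begin{proof}
Suppose that $\psi,w\in\X$ and $\psi=w+\I f$ on $[0,t]$, with $\|f_s\|_{-\beta}\le a+b\sup_{r\le s}\|\psi_r\|_V$. Choose $\varrho>0$ with $b\int_0^\infty e^{-\varrho s}k_{\lambda_0}(s)ds\le1/2$. Then $y=\sup_{s\le t}e^{-\varrho s}\|\psi_s\|_V$ satisfies $y\le\|w\|_\X+aC_\kappa\lambda_0^{-\kappa}+y/2$, so
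\begin{equation}\label{eq:gronwall}
\sup_{s\le t}\|\psi_s\|_V\le C(1+\|w\|_\X).
\end{equation}
If $S_t(\varphi)\le M$, then $\one_{[0,t]}G(\varphi)u$ lies in a fixed ball of $L^2([0,T],H)$. By \eqref{eq:gronwall}, $\one_{[0,t]}B(\varphi)$ then lies in a fixed ball of $L^\infty([0,T],H_{-\beta})$. So $\mathcal R_M$ is relatively compact by \eqref{eq:skeleton} and Lemma \ref{lem:conv}.

For existence, define step by step
\[
X^N=e^{\cdot A}x_0+\I\big(B(\bar X^N)\big)+\eps Z^{G(\bar X^N)},\qquad \bar X^N_s=X^N_{\lfloor Ns\rfloor/N}.
\]
The laws of $X^N$ are tight in $\X$, by \eqref{eq:gronwall} and Lemmas \ref{lem:conv} and \ref{lem:stoch}. The processes
\[
\langle X^N_t-x_0,e_n\rangle+\int_0^t\big\langle\lambda_nX^N_s-B(\bar X^N_s),e_n\big\rangle ds,\qquad n\ge0,
\]
are martingales with covariations $\eps^2\int_0^t\langle G(\bar X^N_s)^*e_n,G(\bar X^N_s)^*e_{n'}\rangle ds$, so their moments are bounded uniformly in $N$. By continuity of $B$ and $G^*e_n$, under any limit law the corresponding functionals of the canonical process are martingales with the corresponding covariations. The martingale representation theorem \cite[Section 8.2]{DPZ} then yields a solution.
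\end{proof}

\section{Splitting of $B$}\label{sec:split}

The exponent $\theta_*$ enters the proof of Theorem \ref{thm:LDP} only through the following statement. It divides the drift into a part whose variation is cheap to cancel and a part whose variation is absorbed by the semigroup.

\begin{prop}\label{prop:split}
Assume (A) and (B). For every compact $K\subseteq V$ and every $\eta>0$ there are $r\in(0,\eta)$ and a decomposition $B=B^\flat+B^\sharp$, with $B^\flat\in C(V,H)$, such that:
\begin{enumerate}
\item[(i)] $\|B^\flat(x)-B^\flat(y)\|_H\le\eta$ if $x\in K$ and $\|x-y\|_V\le r$;
\item[(ii)] if $\varphi,\psi\in\X$ satisfy $\varphi_s\in K$ and $\|\psi_s-\varphi_s\|_V\le r$ for all $s\le t$, then
\[
\big\|\I\big(B^\sharp(\psi)-B^\sharp(\varphi)\big)_t\big\|_V\le r/2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta'=\min\{\eta/2,1/(2C_\kappa)\}$. Since $K$ is compact, all small $r$ have the property that $\|B_0(x)-B_0(y)\|_H\le\eta/2$ for $x\in K$ and $\|x-y\|_V\le r$. By (B) we can choose such an $r<\eta$ with $\omega_K(r)\le\eta'r^{\theta_*}$. Put
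\[
\Lambda=r^{-1/(1-\alpha)},\qquad B^\flat=B_0+\pi_\Lambda B_1,\qquad B^\sharp=(\Id-\pi_\Lambda)B_1 .
\]
Then $\Lambda^\beta r^{\theta_*}=1$ and $\Lambda^{-\kappa}r^{\theta_*}=r$. Since $\|\pi_\Lambda x\|_H\le\Lambda^\beta\|x\|_{-\beta}$, the quantity in (i) is at most $\eta/2+\Lambda^\beta\omega_K(r)\le\eta$. By \eqref{eq:high}, the quantity in (ii) is at most $C_\kappa\Lambda^{-\kappa}\omega_K(r)\le r/2$.
\end{proof}

\section{Main result}\label{sec:main}

Throughout this section (A), (B) and (G) are in force. We first express $S_t$ as a supremum of continuous functionals, and recall the cost of a change of measure. We then prove the lower bound, which needs no growth condition, and finally the upper bound and the necessity of (a).

\subsection{A dual expression of $S_t$}
Let $\mathcal T$ be the space of $C^1$ functions on $[0,T]$ with values in the span of finitely many $e_n$. For $h\in\mathcal T$, $\varphi\in\X$ and $t\in[0,T]$ define
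\begin{align*}
\ell_h(\varphi,t)&\coloneqq\langle\varphi_t,h_t\rangle-\langle x_0,h_0\rangle-\int_0^t\big(\langle\varphi_s,\dot h_s+Ah_s\rangle+\langle B(\varphi_s),h_s\rangle\big)ds,\\
\Psi_h(\varphi,t)&\coloneqq\ell_h(\varphi,t)-\frac12\int_0^t\|G(\varphi_s)^*h_s\|_H^2\,ds .
\end{align*}
Each $\Psi_h$ is continuous on $\X\times[0,T]$.

\begin{lem}\label{lem:dual}
We have $S_t(\varphi)=\sup_{h\in\mathcal T}\Psi_h(\varphi,t)$. In particular, $S_T$ is lower semicontinuous.
\end{lem}

\begin{proof}
For $u\in L^2([0,t],H)$, equation \eqref{eq:skeleton} is equivalent, coordinate by coordinate, to its weak form
\begin{equation}\label{eq:weak}
\ell_h(\varphi,t)=\int_0^t\langle G(\varphi_s)^*h_s,u_s\rangle\,ds,\qquad h\in\mathcal T .
\end{equation}
This gives $\Psi_h(\varphi,t)\le S_t(\varphi)$. Conversely, suppose that the supremum is $m<\infty$. Optimizing over the multiples of $h$ gives $|\ell_h(\varphi,t)|\le\sqrt{2m}\,\|G(\varphi)^*h\|_{L^2([0,t],H)}$. By the Riesz theorem, \eqref{eq:weak} holds for some $u$ with $\|u\|_{L^2}^2\le2m$. Hence $S_t(\varphi)\le m$.
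\end{proof}

\subsection{A preliminary lemma}

\begin{lem}\label{lem:girsanov}
Let $v$ be a progressively measurable $H$-valued process such that $\int_0^T\|v_s\|_H^2ds$ is a bounded random variable, and let
\[
d\QQ=\exp\Big(\frac1\eps\int_0^T\langle v_s,dW_s\rangle-\frac1{2\eps^2}\int_0^T\|v_s\|_H^2ds\Big)d\PP .
\]
Then $\tilde W=W-\eps^{-1}\int_0^\cdot v_sds$ is a cylindrical Wiener process under $\QQ$, and for every event $E$ with $\QQ(E)>0$,
\[
\eps^2\log\PP(E)\ge-\frac1{\QQ(E)}\Big(\frac12\E_\QQ\int_0^T\|v_s\|_H^2ds+\eps^2\log2\Big).
\]
\end{lem}

\begin{proof}
The first claim is Girsanov's theorem. Let $p=\PP(E)$ and $q=\QQ(E)$. Jensen's inequality on $E$ and on its complement gives
\begin{align*}
\frac1{2\eps^2}\E_\QQ\int_0^T\|v_s\|_H^2ds=\E_\QQ\log\frac{d\QQ}{d\PP}
&\ge q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\\
&\ge-q\log p-\log2 .\qedhere
\end{align*}
\end{proof}

We write $\tilde Z^\Phi$ for stochastic convolutions with respect to $\tilde W$.

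\subsection{Proof of Theorem \ref{thm:LDP}}

\begin{proof}[Proof of the lower bound]
Without assuming (a), we show that for all $t\in[0,T]$, $\varphi\in\X$ and $\rho>0$,
\begin{equation}\label{eq:tube}
\liminf_{\eps\to0}\eps^2\log\PP\Big(\sup_{s\le t}\|X^\eps_s-\varphi_s\|_V<\rho\Big)\ge-S_t(\varphi).
\end{equation}
For $t=T$ this gives \eqref{eq:lower} with $I=S_T$.

We may suppose that \eqref{eq:skeleton} holds for some $u$. Put $f=G(\varphi)u$ and $K=\varphi([0,t])$. Fix $0<\eta<\min\{\rho,r_K\}$, and take $r,B^\flat,B^\sharp$ from Proposition \ref{prop:split}. Define
\begin{gather*}
\tau=t\wedge\inf\{s:\|X^\eps_s-\varphi_s\|_V\ge r\},\\
v_s=\one_{\{s\le\tau\}}\,G(X^\eps_s)^{-1}\big(f_s+B^\flat(\varphi_s)-B^\flat(X^\eps_s)\big).
\end{gather*}
By \eqref{eq:locbd} and Proposition \ref{prop:split}(i), for $s\le t$,
\[
\|v_s\|_H\le g_\eta(s)\coloneqq C_K\eta+\sup_{\|y\|_V\le\eta}\|G(\varphi_s+y)^{-1}f_s\|_H .
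\]
The function $g_\eta$ is deterministic and bounded by $C_K(r_K+\|f_s\|_H)$. By (G) and dominated convergence, $\frac12\int_0^tg_\eta^2\to S_t(\varphi)$ as $\eta\to0$.

Let $\QQ$ be the measure of Lemma \ref{lem:girsanov}, and let $\Phi=\one_{[0,\tau]}G(X^\eps)$. We substitute $\eps\,dW=\eps\,d\tilde W+v\,ds$ in the equation and subtract \eqref{eq:skeleton}. This gives
\[
X^\eps_s-\varphi_s=\I\big(B^\sharp(X^\eps)-B^\sharp(\varphi)\big)_s+\eps\tilde Z^\Phi_s,\qquad s\le\tau .
\]
By Proposition \ref{prop:split}(ii), the first term has $V$-norm at most $r/2$. So on the event $E=\{\eps\|\tilde Z^\Phi\|_\X<r/2\}$ we have $\|X^\eps_s-\varphi_s\|_V<r$ for all $s\le\tau$, which forces $\tau=t$. Thus $E$ is contained in the event in \eqref{eq:tube}.

Since $\|\Phi\|_{L(H)}\le C_K$, Lemma \ref{lem:stoch} gives $\QQ(E)\to1$ as $\eps\to0$. By Lemma \ref{lem:girsanov}, the left-hand side of \eqref{eq:tube} is at least $-\frac12\int_0^tg_\eta^2$. It remains to let $\eta\to0$.
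\end{proof}

\begin{prop}\label{prop:good}
If (a) holds, then $S_T$ is an action functional.
\end{prop}

\begin{proof}
The set $\{S_T\le M\}$ is closed by Lemma \ref{lem:dual}. Its elements take values in $\mathcal R_M$, on which $B$ and $G$ are bounded by \eqref{eq:locbd}. So it is compact by \eqref{eq:skeleton} and Lemma \ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Assume (a). Let $F\subseteq\X$ be closed, and fix $M\ge1$ and $m<\min\{M,\inf_FS_T\}$. Put
\[
K=\overline{\mathcal R_M},\qquad\tau=T\wedge\inf\{t:\dist(X^\eps_t,K)\ge r_K\},\qquad\Phi=\one_{[0,\tau]}G(X^\eps),
\]
and note that $x_0\in K$. The process
\[
\hat X^\eps=e^{\cdot A}x_0+\I\big(\one_{[0,\tau]}B(X^\eps)\big)+\eps Z^\Phi
\]
coincides with $X^\eps$ on $[0,\tau]$. By \eqref{eq:locbd}, Lemma \ref{lem:conv}, and Lemma \ref{lem:stoch} with $s=\sqrt M/\eps$, there is a compact $\K'\subseteq\X$ such that $\PP(\hat X^\eps\notin\K')\le4e^{-M/\eps^2}$ for all $\eps\le1$.

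For $h\in\mathcal T$, It\^o's formula gives $\ell_h(\hat X^\eps,\tau)=\eps\int_0^\tau\langle G(X^\eps_s)^*h_s,dW_s\rangle$. Hence $\exp(\eps^{-2}\Psi_h(\hat X^\eps,\tau))$ is the terminal value of an exponential martingale, and
\[
\PP\big(\Psi_h(\hat X^\eps,\tau)>m\big)\le e^{-m/\eps^2}.
\]
If $X^\eps\in F$, then $(\hat X^\eps,\tau)$ belongs to the closed set
\[
\mathcal C=\big(F\times\{T\}\big)\cup\{(\varphi,t)\in\X\times[0,T]:\dist(\varphi_t,K)\ge r_K\}.
\]
By the definition of $\mathcal R_M$, we have $S_t(\varphi)>m$ on $\mathcal C$. By Lemma \ref{lem:dual}, the compact set $\mathcal C\cap(\K'\times[0,T])$ is therefore covered by a finite number $N$ of the open sets $\{\Psi_h>m\}$. It follows that
\[
\PP(X^\eps\in F)\le4e^{-M/\eps^2}+Ne^{-m/\eps^2},\qquad\eps\le1 .
\]
Since $M$ and $m$ are arbitrary, \eqref{eq:upper} holds with $I=S_T$.
\end{proof}

\begin{proof}[Conclusion of the proof]
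We have shown that (a) implies (b), and (b) trivially implies (c). Assume (c), with action functional $I$, and fix $M$. The set $K=\{\psi_s:s\in[0,T],\ I(\psi)\le M+1\}$ is compact. We claim that it contains $\mathcal R_M$.

Suppose that $S_t(\varphi)\le M$ and $\varphi_t\notin K$. For small $\rho>0$ we then have $I>M+1$ on the closed set $F=\{\psi:\|\psi_t-\varphi_t\|_V\le\rho\}$, so $\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in F)\le-M-1$. This contradicts \eqref{eq:tube}, and (a) follows. The last assertion of the theorem follows from Proposition \ref{prop:growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Assumption (A) holds because $2\alpha\le\delta$. Since $V\hookrightarrow H$, we can apply Theorem \ref{thm:LDP} with $\beta=0$, $B_0=B|_V$ and $B_1=0$. By Lemmas \ref{lem:conv} and \ref{lem:stoch}, every mild solution with paths in $C([0,T],H)$ has paths in $\X$.
\end{proof}

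\section{Optimality}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}, so $G=\Id$ and $x_0=0$. We suppose $\beta>0$ until the last subsection.

\subsection{Construction of the drift}
Let $L=4\sup_n\lambda_{n+1}/\lambda_n$. Put $n_1=0$, and let $n_{k+1}$ be the least $n$ with $\lambda_n\ge4\lambda_{n_k}$. The numbers $\mu_k=\lambda_{n_k}$, $k\ge1$, satisfy
\[
4\le\mu_{k+1}/\mu_k\le L .
\]
We fix
\begin{equation}\label{eq:constants}
\eta=\frac1{40L},\qquad R=\frac{200}{\eta^2},\qquad\text{and an integer $J\ge2$ with }\ 4^{-J}R^6\le\frac{\eta^2}{64}.
\end{equation}
We also fix Lipschitz functions $g,p,q:\R\to[0,1]$ such that
\begin{align*}
g(z)&=1\ \text{ if }2\eta\le z\le2,& g(z)&=0\ \text{ unless }\eta<z<3,\\
p(z)&=1\ \text{ if }|z|\le2,& p(z)&=0\ \text{ unless }|z|<3,\\
q(z)&=1\ \text{ if }2R^2\le|z|\le R^4,& q(z)&=0\ \text{ unless }R^2<|z|<2R^4 .
\end{align*}
With $y_k=y_k(x)\coloneqq\mu_k\langle x,e_{n_k}\rangle$, define
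\begin{equation}\label{eq:drift}
B(x)\coloneqq\sum_{k\ge1}b_k(x)\,e_{n_k},\qquad
b_k\coloneqq\begin{cases}g(y_{k+1})&\text{if }J\nmid k,\\ p(y_{k+J})\,g(y_{k+1})+q(y_{k+J})&\text{if }J\mid k.\end{cases}
\end{equation}
Thus mode $k+1$ switches on mode $k$. If $J\mid k$, this link works normally when $|y_{k+J}|\le2$, is cut when $|y_{k+J}|$ is of order $R$, and is forced on when $|y_{k+J}|$ is of order $R^3$.

We have $B(0)=0$, and $0\le b_k\le1$ because $pq=0$. Since $g,p,q$ vanish outside $[-2R^4,2R^4]$,
\begin{equation}\label{eq:lip}
|b_k(x)-b_k(x')|\le C\sum_{l\in\{k+1,k+J\}}\one_{\{|y_l(x)|\wedge|y_l(x')|\le2R^4\}}\,|y_l(x)-y_l(x')| .
\end{equation}
Let $r=\|x-x'\|_V>0$. Then $|y_l(x)-y_l(x')|\le\mu_l^{1-\alpha}r$, and $\mu_l\le L^J\mu_k$ in \eqref{eq:lip}. Hence
\begin{equation}\label{eq:holder}
\|B(x)-B(x')\|_{-\beta}\le C\sum_k\min\{\mu_k^{-\beta},\,\mu_k^{\kappa}r\}\le C'\min\{1,r^{\theta_*}\}.
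\end{equation}
The last step follows by splitting the sum at $\mu_k=r^{-1/(1-\alpha)}$ and comparing with two geometric series.

By Proposition \ref{prop:growth}, a solution $X^\eps$ exists for each $\eps>0$. Its rescaled coordinates $Y_k(t)=y_k(X^\eps_t)$ can be written as $Y_k=U_k+\xi_k$, where
\begin{align*}
U_k(t)&=\int_0^t\mu_ke^{-\mu_k(t-s)}b_k(X^\eps_s)\,ds\in[0,1],\\
\xi_k(t)&=\eps\mu_k\int_0^te^{-\mu_k(t-s)}\langle e_{n_k},dW_s\rangle .
\end{align*}
The $\xi_k$ are independent Ornstein--Uhlenbeck processes, with
\[
\operatorname{Var}\xi_k(t)=\sigma_k^2(1-e^{-2\mu_kt}),\qquad\sigma_k^2\coloneqq\eps^2\mu_k/2 .
\]

\subsection{Pathwise uniqueness}

\begin{prop}\label{prop:unique}
For every $\eps>0$, pathwise uniqueness holds for the drift \eqref{eq:drift}.
\end{prop}

\begin{proof}
Consider two solutions driven by the same $W$, and let $\Delta_k=|Y_k-Y_k'|=|U_k-U_k'|\le1$. Put $R'=2R^4+1$. By \eqref{eq:lip},
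\begin{equation}\label{eq:Delta}
\Delta_k(t)\le C\sum_{l\in\{k+1,k+J\}}\int_0^t\mu_ke^{-\mu_k(t-s)}\one_{\{|\xi_l(s)|\le R'\}}\,\Delta_l(s)\,ds .
\end{equation}
Fix $N$. Set $D^N_k=1$ for $k\ge N$. For $k<N$, define $D^N_k$ by downward induction as the right-hand side of \eqref{eq:Delta} with $D^N_l$ in place of $\Delta_l$. Then $\Delta_k\le D^N_k$. Moreover $D^N_l$ is a function of $(\xi_i)_{i>l}$, so it is independent of $\xi_l$.

For $l>k$ and $s>0$, the bound on the Gaussian density gives
\[
\PP(|\xi_l(s)|\le R')\le R'\sigma_k^{-1}(1-e^{-2\mu_ks})^{-1/2}\le R'\sigma_k^{-1}\big(1+(\mu_ks)^{-1/2}\big).
\]
Also $\int_0^t\mu e^{-\mu(t-s)}(1+(\mu s)^{-1/2})ds\le4$ for all $\mu,t>0$. So the numbers $d^N_k=\sup_t\E D^N_k(t)$ satisfy
\[
d^N_k\le8CR'\sigma_k^{-1}\max\{d^N_{k+1},d^N_{k+J}\},\qquad k<N .
\]
Choose $k_1$ such that $8CR'\sigma_k^{-1}\le1/2$ for $k\ge k_1$. By induction, $d^N_k\le2^{-(N-k)/J}$ for $k\ge k_1$. Letting $N\to\infty$ gives $\Delta_k=0$ for $k\ge k_1$, and then for all $k$ by \eqref{eq:Delta}. The remaining coordinates are not affected by $B$.
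\end{proof}

\subsection{Two sequences of noise intensities}
From now on $m$ runs through the positive multiples of $J$. Define $\eps_m,\bar\eps_m\to0$ by
\[
\eps_m^2=2R^6/\mu_{m+J},\qquad\bar\eps_m^{\,2}=2R^2/\mu_{m+J}.
\]
Thus $\sigma_{m+J}=R^3$ for $\eps=\eps_m$, and $\sigma_{m+J}=R$ for $\eps=\bar\eps_m$. We need a bound on occupation times.

\begin{lem}\label{lem:OU}
Let $d\zeta=-\mu\zeta\,dt+\sqrt{2\mu}\,dw$ with $\zeta_0=0$, where $w$ is a real Brownian motion, and let $a>0$. Then
\begin{gather}
\E\exp\Big(\frac\mu4\int_0^T\zeta_t^2\,dt\Big)\le e^{\mu T/2},\label{eq:OU1}\\
\E\exp\Big(\mu\int_0^T\Big(\frac{\zeta_t^2}4+\frac1{2a}\one_{\{|\zeta_t|\le a\}}\Big)dt\Big)\le e^{1+3\mu T/2}.\label{eq:OU2}
\end{gather}
\end{lem}

\begin{proof}
Let $\psi\in C^2(\R)$ with $\psi(0)=0$. By It\^o's formula,
\[
\exp\Big(\frac{\zeta_t^2}4-\psi(\zeta_t)+\mu\int_0^t\Big(\frac{\zeta_s^2}4+\psi''(\zeta_s)-\psi'(\zeta_s)^2-\frac12\Big)ds\Big)
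\]
is a positive local martingale, so its mean is at most $1$. The choice $\psi=0$ gives \eqref{eq:OU1}. For \eqref{eq:OU2}, take $\psi$ even and convex, with $|\psi'|\le1$ and $\psi''\ge1/(2a)$ on $[-a,a]$, and use $z^2/4-\psi(z)\ge z^2/4-|z|\ge-1$.
\end{proof}

\begin{prop}\label{prop:on}
Let $k_0$ satisfy $\mu_{k_0}\ge2/T$, and put $\rho=2\eta\mu_{k_0}^{\alpha-1}$. Then
\[
\limsup_m\eps_m^2\log\PP\big(\|X^{\eps_m}\|_\X<\rho\big)\le-\frac{\eta^2T}{32}.
\]
\end{prop}

\begin{proof}
Let $\eps=\eps_m$ with $m\ge k_0$. Consider the random subsets of $[0,T]$
\[
E_1=\Big\{t:\max_{k\le m}|\xi_k(t)|>\eta\Big\},\qquad E_2=\big\{t:|\xi_{m+J}(t)|\notin[3R^2,R^4/2]\big\},
\]
and their union $E$. We write $|E|$ for its Lebesgue measure.

\emph{Step 1: the set $E$ is small.} Lemma \ref{lem:OU} applies to $\zeta_k=\xi_k/\sigma_k$ with $\mu=\mu_k$, and $\mu_k\zeta_k^2/4=\xi_k^2/(2\eps^2)$. By \eqref{eq:constants},
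\[
\frac12\sum_{k\le m}\mu_k\le\mu_m\le4^{-J}\mu_{m+J}\le\frac{\eta^2}{32\eps^2}.
\]
If $|E_1|\ge T/8$, then $\sum_{k\le m}\int_0^T\xi_k^2\,dt\ge\eta^2T/8$. So \eqref{eq:OU1}, independence and Markov's inequality give
\[
\PP(|E_1|\ge T/8)\le\exp\Big(-\frac{\eta^2T}{16\eps^2}+\frac{\eta^2T}{32\eps^2}\Big)=\exp\Big(-\frac{\eta^2T}{32\eps^2}\Big).
\]
On $E_2$ we have $|\zeta_{m+J}|<3/R$ or $|\zeta_{m+J}|>R/2$. In both cases the integrand in \eqref{eq:OU2}, with $a=3/R$, is at least $R/6$. Since $R\ge120$ and $\mu_{m+J}\ge\eps^{-2}$,
\[
\PP(|E_2|\ge T/8)\le\exp\Big(1+\mu_{m+J}T\Big(\frac32-\frac R{48}\Big)\Big)\le e^{1-T/\eps^2}.
\]
It is therefore enough to prove that $|E|\le T/4$ implies $\|X^\eps\|_\X\ge\rho$. The rest of the argument is pathwise.

\emph{Step 2: the links outside $E$.} Let $t\notin E$. Then $2R^2\le|Y_{m+J}(t)|\le R^4$, so
\begin{equation}\label{eq:top}
b_m(X^\eps_t)=1 .
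\end{equation}
Moreover $|Y_l(t)|\le1+\eta\le2$ for all $l\le m$. If $k<m$ and $J\mid k$, then $k+J\le m$. Hence $b_k(X^\eps_t)=g(Y_{k+1}(t))$ for every $k<m$, and in particular
\begin{equation}\label{eq:link}
k<m,\quad U_{k+1}(t)\ge3\eta\quad\Longrightarrow\quad b_k(X^\eps_t)=1 .
\end{equation}

\emph{Step 3: propagation along the chain.} Suppose that $|E|\le T/4$. We look for a time after which $E$ is sparse at all scales simultaneously. As in the rising sun lemma, let $t_0$ maximize $t\mapsto|E\cap[0,t]|-t/2$ on $[0,T]$. The maximum is nonnegative, so $t_0\le2|E|\le T/2$. By maximality,
\[
|E\cap[t_0,t_0+h]|\le h/2,\qquad0\le h\le T/2 .
\]
For $k\ge k_0$ let $I_k=[t_0+\mu_{k+1}^{-1},\,t_0+\mu_k^{-1}]\subseteq[0,T]$. Then
\[
|I_k\setminus E|\ge\frac1{\mu_k}-\frac1{\mu_{k+1}}-\frac1{2\mu_k}\ge\frac1{4\mu_k}.
\]
Suppose that $k_0\le k\le m$ and that $b_k(X^\eps)=1$ on $I_{k+1}\setminus E$. By \eqref{eq:top}, this is the case for $k=m$. For $t\in I_k$ and $s\in I_{k+1}$ we have $0\le t-s\le1/\mu_k$. Since $b_k\ge0$, it follows that
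\[
U_k(t)\ge\frac{\mu_k}e\,|I_{k+1}\setminus E|\ge\frac1{4eL}\ge3\eta,\qquad t\in I_k .
\]
If $k>k_0$, then \eqref{eq:link} gives $b_{k-1}(X^\eps)=1$ on $I_k\setminus E$, and we can repeat the argument. We conclude that $U_{k_0}\ge3\eta$ on $I_{k_0}$. At any time $t$ in the nonempty set $I_{k_0}\setminus E$ we then have $Y_{k_0}(t)\ge2\eta$. Hence $\|X^\eps_t\|_V\ge\mu_{k_0}^{\alpha-1}Y_{k_0}(t)\ge\rho$.
\end{proof}

\begin{prop}\label{prop:off}
For every $\rho>0$,
\[
\liminf_m\bar\eps_m^{\,2}\log\PP\big(\|X^{\bar\eps_m}\|_\X\le\rho/2\big)\ge-\frac{\eta^2T}{80}.
\]
\end{prop}

\begin{proof}
Let $\eps=\bar\eps_m$. We apply Lemma \ref{lem:girsanov} to the bounded process $v=-\sum_{k\le m}b_k(X^\eps)e_{n_k}$. Then
\[
X^\eps=\I\Big(\sum_{k>m}b_k(X^\eps)e_{n_k}\Big)+\eps\tilde Z^{\Id}.
\]
The first term has $\X$-norm at most $\sum_{k>m}\mu_k^{\alpha-1}$, which tends to $0$. So $\QQ(\|X^\eps\|_\X\le\rho/2)\to1$ by Lemma \ref{lem:stoch}. It remains to bound the mean of $\|v_t\|_H^2=\sum_{k\le m}b_k(X^\eps_t)^2$ under $\QQ$.

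Define $\tilde\xi_k$ like $\xi_k$, with $\tilde W$ in place of $W$. Then $Y_k=\tilde\xi_k$ for $k\le m$, and $|Y_{m+J}-\tilde\xi_{m+J}|\le1$. If $k<m$ and $b_k\ne0$, then either $|Y_{k+1}|>\eta$, or $J\mid k$ and $|Y_{k+J}|>\eta$. In both cases the index involved is at most $m$. By Chebyshev's inequality and \eqref{eq:constants},
\[
\sum_{k<m}\E_\QQ\,b_k(X^\eps_t)^2\le2\sum_{l\le m}\QQ\big(|\tilde\xi_l(t)|>\eta\big)\le\frac2{\eta^2}\sum_{l\le m}\sigma_l^2\le\frac{8\cdot4^{-J}R^2}{3\eta^2}\le\frac1R .
\]
If $b_m\ne0$, then $|Y_{m+J}|<3$ or $|Y_{m+J}|>R^2$. This implies $|\tilde\xi_{m+J}|<4$ or $|\tilde\xi_{m+J}|>R^2/2$. For fixed $t>0$, the variable $\tilde\xi_{m+J}(t)$ is a centered Gaussian under $\QQ$, and its variance tends to $R^2$. Hence
\[
\limsup_m\E_\QQ\,b_m(X^\eps_t)^2\le\frac8{\sqrt{2\pi}\,R}+\frac4{R^2}\le\frac4R .
\]
Since $b_m\le1$, Fatou's lemma gives
\[
\limsup_m\frac12\E_\QQ\int_0^T\|v_t\|_H^2\,dt\le\frac{5T}{2R}=\frac{\eta^2T}{80}.\qedhere
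\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Let first $\beta>0$. The drift \eqref{eq:drift} does not depend on $T$. It satisfies (i) by Propositions \ref{prop:growth} and \ref{prop:unique}. It satisfies (ii) by Propositions \ref{prop:on} and \ref{prop:off} and Lemma \ref{lem:noLDP}. For $c\in(0,1)$ the drift $x\mapsto cB(x/c)$ has the same properties, because its solutions are the processes $cX^{\eps/c}$. By \eqref{eq:holder}, its modulus of continuity is at most $C'c^{1-\theta_*}\min\{1,r^{\theta_*}\}$. This gives \eqref{eq:critical} for small $c$.

If $\beta=0$, then \eqref{eq:critical} allows discontinuities, and the drift can read $\eps$ exactly. Put
\[
\varrho(x)=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N2\lambda_n\langle x,e_n\rangle^2,\qquad B(x)=c_0\one_{\mathcal N}(\varrho(x))\,e_0,
\]
where $\mathcal N=\{1,\frac12,\frac13,\dots\}$. The coordinates $n\ge1$ of any solution are those of $\eps Z^{\Id}$. By the strong law of large numbers and Fubini's theorem, almost surely $\varrho(X^\eps_t)=\eps^2$ for almost every $t$. So the unique solution is $X^\eps=\one_{\mathcal N}(\eps^2)\psi+\eps Z^{\Id}$, where $\psi=c_0\I e_0\ne0$. By Lemma \ref{lem:stoch}, we can apply Lemma \ref{lem:noLDP} with $\rho=\|\psi\|_\X/2$, $\eps_m^2\in\mathcal N$ and $\bar\eps_m^{\,2}\notin\mathcal N$.

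Finally, let $\omega$ be as in the statement. If $\liminf_{r\downarrow0}r^{-\theta_*}\omega(r)=0$, then every bounded drift with modulus $\omega$ satisfies (B), and Theorem \ref{thm:LDP} applies. Otherwise there is $c_0>0$ with $\omega(r)\ge c_0\min\{1,r^{\theta_*}\}$ for all $r>0$, and the drift just constructed has modulus $\omega$.
\end{proof}

\begin{rmk}\label{rmk:gaps}
Some restriction on the gaps of the spectrum is needed when $\beta>0$. Given any $\omega$ with $\omega(0+)=0$, choose alternately $r_n$ small and $\lambda_{n+1}$ large, so that (A) holds and
\[
r_n\to0,\qquad\lambda_n^\beta\,\omega(r_n)\to0,\qquad\lambda_{n+1}^{-\kappa}\,\omega(r_n)/r_n\to0 .
\]
Cutting the spectrum between $\lambda_n$ and $\lambda_{n+1}$ gives Proposition \ref{prop:split} with $r=r_n$ and $n$ large. For this operator $A$, the LDP therefore holds for all bounded drifts with modulus $\omega$.
\end{rmk}

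\section{Applications}\label{sec:appl}

\subsection{Coloured noise}
Consider, in a Hilbert space $E$ on which $A$ acts as above, the equation
\[
dX^\eps_t=\big(AX^\eps_t+b(X^\eps_t)\big)dt+\eps(-A)^{-\gamma/2}dW_t,\qquad\gamma\ge0,\qquad\sum_n\lambda_n^{-1-\gamma}<\infty,
\]
where $W$ is cylindrical on $E$ and $b:E\to E$ has at most linear growth. This is \eqref{eq:SDE} with $H=D((-A)^{\gamma/2})$, $V=E$ and $\beta=-\alpha=\gamma/2$, so that
\[
\theta_*=\frac\gamma{\gamma+2}.
\]
The LDP thus holds on $C([0,T],E)$, for all $T$, whenever $b$ is locally $\theta$-H\"older continuous with $\theta>\gamma/(\gamma+2)$. This contains the whole range in which strong well-posedness is proved in \cite{ABGS}. If $\gamma>0$ and $\lambda_{n+1}/\lambda_n$ is bounded, the LDP fails for some bounded $b$ which is H\"older continuous of order $\gamma/(\gamma+2)$. In particular, Corollary \ref{cor:cont} does not survive an arbitrarily small power of smoothing in the noise.

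\subsection{Nonlinear fractional diffusion equations}
On the torus $\T^d$ let $A=-1-(-\Delta)^\sigma$ with $\sigma>0$, and let $\xi$ be a space-time white noise. The shift in $A$ is compensated by adding $u$ to the drift. Consider
\[
\partial_tu+(-\Delta)^\sigma u=|u|^\theta+\eps(-A)^{-\gamma/2}\xi,\qquad 2\sigma(1+\gamma)>d,\qquad 0<\theta\le1 .
\]
By Jensen's inequality, $u\mapsto|u|^\theta$ is $\theta$-H\"older continuous on $L^2(\T^d)$. Hence the LDP holds on $C([0,T],L^2(\T^d))$, for all $T$ and all $u_0\in L^2(\T^d)$, as soon as $\theta>\gamma/(\gamma+2)$. The case $d=1$, $\sigma>1/2$, $\gamma=0$ is the main example of \cite{Pa}.

\subsection{Differential drifts and multiplicative noise}
Let $\sigma>d/2$, and let $D$ be a differential operator with constant coefficients, of order $k<2\sigma$. Consider
\[
\partial_tu+(-\Delta)^\sigma u=Df(u)+b(u)+\eps\,g(u)\,\xi .
\]
Assume that $b:\R\to\R$ is continuous with at most linear growth, that $g$ is continuous and lies between two positive constants, and that
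\[
|f(z)-f(z')|\le C\big(|z-z'|^\theta+|z-z'|\big)\qquad\text{for some }\theta\in\Big(\frac k{2\sigma},1\Big].
\]
Then (A), (B) and (G) hold with $H=V=L^2(\T^d)$ and $\beta=k/(2\sigma)$; for (G) one uses dominated convergence. So for all $T$ and $u_0\in L^2(\T^d)$, solutions exist, and any family of them satisfies the LDP on $C([0,T],L^2(\T^d))$ with action functional
\[
S_T(u)=\frac12\int_0^T\!\!\int_{\T^d}\Big|\frac{\partial_tu+(-\Delta)^\sigma u-Df(u)-b(u)}{g(u)}\Big|^2dx\,dt,\qquad u(0)=u_0 .
\]
For the equations of Burgers type ($d=\sigma=k=1$) and of Cahn--Hilliard type ($d\le3$, $\sigma=k=2$) considered in \cite{Pr}, the condition reads $\theta>1/2$.

Theorem \ref{thm:sharp} concerns general drifts. We do not claim that the exponents in the last two examples are optimal among nonlinearities acting pointwise.

\end{document}
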